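\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Perelman's LYH inequality on an arbitrary Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact form of Perelman's Li-Yau-Hamilton inequality on every smooth Ricci flow, assuming neither a curvature bound nor completeness. The formula involves a canonical potential, which vanishes on complete flows. As an application, the pseudo-locality theorem holds on incomplete flows as long as one ball stays relatively compact.
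\end{abstract}

\maketitle

\section{Introduction}

In Section 9 of \cite{P}, Perelman found a Li-Yau-Hamilton (LYH) inequality for the conjugate heat kernel of a Ricci flow. To state it, let $g(t)$, $0\le t\le T$, be a smooth solution of $\p_tg=-2\Ric$ on a connected manifold $M^n$ without boundary, $n\ge2$. Put
$$
\tau=T-t,\qquad \Box=\p_t-\Delta,\qquad \Box^*=-\p_t-\Delta+R .
$$
Let $H=(4\pi\tau)^{-n/2}e^{-f}$ be the minimal fundamental solution of $\Box^*$ with pole $(x,T)$. When $M$ is closed, the inequality reads
\begin{equation}\label{lyh}
v_H:=\left[\tau(2\Delta f-|\n f|^2+R)+f-n\right]H\le0 .
\end{equation}
It rests on the equation
\begin{equation}\label{per}
\Box^*v_H=-2\tau|A|^2H,\qquad A:=\Ric+\n^2f-\frac{g}{2\tau},
\end{equation}
and on the limit $\int_Mv_Hh\,d\mu\to0$ as $\tau\to0$, for positive solutions $h$ of the heat equation. Ni \cite{N} proved this limit on closed manifolds. He also sharpened (\ref{lyh}) to an identity, which represents $v_H$ as the integral of $-2\tau|A|^2H$ against the heat kernel.

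Chau, Tam and Yu \cite{CTY} extended (\ref{lyh}) and the pseudo-locality theorem to complete flows with bounds on the curvature and its derivatives. Li and Wang \cite{LW} treated shrinking solitons, and Cheng and Zhang \cite{CZ} proved pseudo-locality for $\mathcal L$-complete flows. The closest results to ours are the recent ones of Huang and Peng \cite{HP1,HP2}. On complete flows with scalar curvature bounded below, they proved the monotonicity of the entropy, and Wang's version \cite{W} of (\ref{lyh}), in which the terminal datum is a local entropy minimizer. They deduced pseudo-locality for all complete flows. Their monotonicity formulae are inequalities, which leave room for a singular part in the derivative of Perelman's energy, and completeness is assumed throughout.

The aim of this note is to obtain the exact identity, with no hypothesis on the flow. Some correction to (\ref{lyh}) is then unavoidable. On the static half-space $\{y_1>0\}\subset\R^n$ the kernel $H$ vanishes to first order at the boundary. Thus $v_H=\tau|\n H|^2/H+O(1)$ grows like $1/y_1$, and $\int(v_H)_+\,d\mu=\infty$ for every $\tau$.

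Our correction is a potential determined by the flow. Let $V$ be the \emph{largest} smooth nonnegative solution of
\begin{equation}\label{V}
\Box V=-\frac1nV^2\quad\text{on }M\times[0,T],\qquad V(\cdot,0)=0 .
\end{equation}
It exists by Lemma \ref{approx}. Let $K(z,t;y,s)$, $s<t$, be the minimal fundamental solution of $\Box+V$, that is, the increasing limit of the Dirichlet kernels of an exhaustion. It solves $(\Box^*+V)K=0$ in $(y,s)$, and $\int K\,d\mu_s(y)\le1$. From now on we write
\begin{equation}\label{defs}
\begin{gathered}
u=K(x,T;\cdot,\cdot)=(4\pi\tau)^{-n/2}e^{-f},\qquad E=2V+\frac\tau nV^2,\\
v=\left[\tau(2\Delta f-|\n f|^2+R+V)+f-n\right]u ,
\end{gathered}
\end{equation}
and we define $A$ as in (\ref{per}) with this $f$.

\begin{theorem}\label{main}
The following hold on every smooth Ricci flow, complete or not.

(i) $\lim_{\tau\to0}\int_M|v|\,d\mu=0$.

(ii) For all $y\in M$ and $0<s<T$,
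\begin{equation}\label{rep}
v(y,s)=\int_s^T\!\!\int_M\left[(E-2\tau|A|^2)\,u\right](z,t)\,K(z,t;y,s)\,d\mu_t(z)\,dt ,
\end{equation}
and the integral converges absolutely.

(iii) For $0<s<T$,
$$
\int_Mv_+\,d\mu_s\le\int_s^T\!\!\int_MEu\,d\mu\,dt\le3\Big(1-\int_Mu\,d\mu_s\Big)\le3(T-s)V(x,T).
$$
\end{theorem}

So the failure of $v\le0$ is controlled by the single number $V(x,T)$. This number is exponentially small when the pole lies well inside $M$, and it is zero when the flow is complete. Below, $d_t$ and $B_t$ are the distance and the balls of $g(t)$.

\begin{theorem}\label{complete}
(i) Let $a\ge0$ and $r\ge16n(a+1)\sqrt T$. Suppose that $B_t(x_0,r)\Subset M$ for $0\le t\le T$, and that $\Ric\le(n-1)a/t$ on $B_t(x_0,\sqrt t)$ for $0<t\le T$. Then
$$
V\le C(n)\,r^{-2}e^{-r^2/(64t)}\quad\text{on }B_t(x_0,r/8).
$$

(ii) Suppose that every $g(t)$ is complete. Then $V\equiv0$, so $u=H$ and $K$ is the heat kernel. We have $\int_M|v_H|\,d\mu\to0$ as $\tau\to0$, and for $0<s<T$,
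\begin{gather}
v_H(y,s)=-\int_s^T\!\!\int_M2\tau|A|^2H\,K(\cdot,t;y,s)\,d\mu_t\,dt\le0,\label{repH}\\
\int_M\left[\tau(|\n f|^2+R)+f-n\right]H\,d\mu_s=-\int_s^T\!\!\int_M2\tau|A|^2H\,d\mu\,dt>-\infty .\label{entropy}
\end{gather}
If $v_H(y,s)=0$ at one such point, then $(M,g(t))$ is Euclidean space for $s\le t\le T$.
\end{theorem}

The sign in (\ref{repH}) is the heat kernel counterpart of \cite[Theorem 3.7]{HP2}. What part (ii) adds is the equalities: no entropy is lost at spatial infinity, however fast the curvature grows. The incomplete case of Theorem \ref{main} makes the hypotheses of the pseudo-locality theorem \cite[Theorem 10.1]{P} entirely local.

\begin{theorem}\label{pseudo}
Given $n\ge2$ and $\alpha>0$, there are $\ep,\delta>0$ with the following property. Let $g(t)$, $0\le t\le T\le\ep r^2$, be a possibly incomplete Ricci flow with $B_t(x_0,r)\Subset M$ for every $t$. Suppose that at $t=0$ we have $R\ge-r^{-2}$ on $B_0(x_0,r)$, and
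$$
\operatorname{Area}(\p\Omega)^n\ge(1-\delta)\,n^n\omega_n\Vol(\Omega)^{n-1}
$$
for all smooth $\Omega\Subset B_0(x_0,r)$, where $\omega_n$ is the volume of the Euclidean unit ball. Then $|\Rm|\le\alpha/t$ on $B_t(x_0,r/8)$ for $0<t\le T$.
\end{theorem}

Local curvature estimates under this kind of compactness assumption were proved by Chen \cite{C} in dimensions two and three. The assumption cannot be dropped. In Topping's example, one takes the flow of a thin capped cylinder, which becomes extinct in an arbitrarily short time, and pulls it back to a flat unit disc.

Section 2 contains estimates on closed manifolds, together with an approximation of $M$ by closed manifolds on which a large potential hides the region where the Ricci flow equation fails. In Section 3 we combine them to prove Theorem \ref{main}. Theorems \ref{complete} and \ref{pseudo} are proved in Sections 4 and 5.

\section{Estimates and approximations needed}

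We use freely the interior estimates for parabolic equations and the local $L^1$ mean value inequality for nonnegative subsolutions \cite{L}, as well as the basic properties of heat kernels of evolving metrics \cite[Chapters 24 and 26]{CC}.

In the first three lemmas, $g(t)$ is any smooth family of metrics, with $\p_tg=-2\cS$ and $S=\operatorname{tr}\cS$, and $V\ge0$ is any smooth function. We define $\Box^*,K,u,f,E,v,A$ as before, with $\cS,S$ in place of $\Ric,R$. Put
\begin{gather*}
q=2\Delta f-|\n f|^2+S+V,\qquad w=\tau q+f-n,\\
P=|\n^2f|+|\n f|^2+|\cS|+V,\qquad L=\p_\tau-\Delta+2\la\n f,\n\,\cdot\,\ra .
\end{gather*}
Then $v=wu$, and $(\Box^*+V)(pu)=(Lp)u$ for every function $p$. We write $d\nu=u\,d\mu$ and $m=\int d\nu\le1$, and $\|\cdot\|$ is the norm of $L^2(d\nu)$ at a fixed time.

The following computation extends (\ref{per}). Potentials already appear in the work of Li and Yau \cite{LY}, and $D$ is the quantity introduced by M\"uller \cite{M}.

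\begin{lemma}\label{evol}
Let $Z=2\dv\cS-\n S$ and
$$
D=\Box S-2|\cS|^2+2\la Z,\n f\ra+2(\Ric-\cS)(\n f,\n f),
$$
so that $D=0$ for a Ricci flow. Then
\begin{gather}
\Box f=-q+\frac n{2\tau},\qquad Lf=|\n f|^2+S+V-\frac n{2\tau},\label{ef}\\
Lq=-2|\cS+\n^2f|^2-\Box V-D,\label{eq}\\
Lw=-2\tau|A|^2+2V-\tau\Box V-\tau D.\label{ew}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=S+V$. The equation for $u$ says that $f_\tau=\Delta f-|\n f|^2+U-\frac n{2\tau}$, which gives (\ref{ef}). Bochner's formula and $(\p_\tau\Delta)f=-2\la\cS,\n^2f\ra-\la Z,\n f\ra$ give
\begin{align*}
L|\n f|^2&=-2|\n^2f|^2-2(\cS+\Ric)(\n f,\n f)+2\la\n f,\n U\ra,\\
L\Delta f&=-2|\n^2f|^2-2\Ric(\n f,\n f)+\Delta U-2\la\cS,\n^2f\ra-\la Z,\n f\ra .
\end{align*}
In $Lq=2L\Delta f-L|\n f|^2+LU$ the terms containing $U$ add up to $-\Box U$, and (\ref{eq}) follows. Finally, $Lw=q+\tau Lq+Lf$.
\end{proof}

Next we consider the behavior at the pole. Part (ii) below is the limit of \cite{N}, in the $L^1$ sense and in the generality that we need.

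\begin{lemma}\label{pole}
(i) In normal coordinates of $g(T)$ at $x$, the functions $\lambda^nu(\lambda\xi,T-\lambda^2\theta)$ converge to $(4\pi\theta)^{-n/2}e^{-|\xi|^2/4\theta}$ in $C^\infty_{loc}(\R^n\times(0,\infty))$ as $\lambda\to0$.

(ii) On a closed manifold, $\int|v|\,d\mu\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
The rescaled functions have mass at most one, and their equations converge locally smoothly to the Euclidean heat equation. So they subconverge smoothly to a nonnegative solution of it. Their integrals against a fixed $\phi\in C^\infty_c(\R^n)$ differ from $\phi(0)$ by at most $C_\phi\theta$ for $\theta\le1$. Hence the limit has initial value $\delta_0$, and it is the Gaussian by Widder's uniqueness theorem.

For (ii), let $\Gamma$ stand for any function of the form $C\tau^{-n/2}e^{-d_T^2(x,y)/(C\tau)}$. The Gaussian upper bound $u\le\Gamma$ (see \cite[Section 5]{CTY}) and interior estimates show that $b:=\sup_{B_t(y,\sqrt\tau)}|\n^2u|\le\Gamma/\tau$. Since $u>0$, Taylor's formula along a geodesic gives $|\n u|\le u/l+bl/2$ at $y$, for $0<l\le\sqrt\tau$. The choice $l^2=2u/(b+2u/\tau)$ yields $|\n u|^2/u\le2b+4u/\tau$. Also $|f|u\le\Gamma$, because $\sigma|\log\sigma|\le C\sqrt\sigma$ for bounded $\sigma=e^{-f}$. Therefore
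$$
|v|=\Big|\tau\Big(-2\Delta u+\frac{|\n u|^2}u+(S+V)u\Big)+(f-n)u\Big|\le\Gamma .
$$
Rescale with $\lambda=\sqrt\tau$. By (i), the rescaled $v$ tends pointwise to its Euclidean value, which is zero. Dominated convergence finishes the proof.
\end{proof}

The next lemma explains the choice of (\ref{V}). For closed Ricci flows with $V=0$, estimates of the type (ii) are due to Bamler \cite[Section 6]{B}.

\begin{lemma}\label{closed}
Suppose that the manifold is closed and that $\Box V\ge-V^2/n$. Let $e$ be a bounded measurable function with values in $\{0\}\cup[1,\infty)$ such that
\begin{equation}\label{defect}
\big|\Box S-2|\cS|^2\big|+2|Z|+2|\Ric-\cS|\le e .
\end{equation}
Let $\eta$ be a Lipschitz function of time with compact support in $(0,T)$, and let $0<s<T$. Then:

(i) $\int_s^T\!\int E\,d\nu\,dt\le3(1-m(s))\le3(T-s)V(x,T)$.

(ii) $\int\eta^2\|P\|^2dt\le C(n)\int(\eta'^2+\eta^2\|e\|^2)\,dt$.

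(iii) $\int v_+\,d\mu_s\le3(1-m(s))+\int_s^T\tau\|e\|(1+\|P\|)\,dt$.

(iv) If $h$ is smooth, $|h|\le1$ and $|(\Box+V)h|\le1$, then
$$
\iint\eta^2|\n h|^4d\nu\,dt\le C(n)\int\big(\eta'^2+\eta^2(1+\|e\|^2)\big)\,dt .
$$
\end{lemma}

\begin{proof}
The constants in this proof depend only on $n$. For smooth $p$,
\begin{equation}\label{ddt}
\frac d{d\tau}\int p\,d\nu=-\int(\Box p+Vp)\,d\nu=\int(Lp-Vp)\,d\nu .
\end{equation}
Taking $p=1$ and $p=V$, we get
\begin{equation}\label{mass}
1-m(s)=\int_s^T\!\!\int V\,d\nu\,dt,\qquad\frac d{d\tau}\int V\,d\nu\le-\frac{n-1}n\|V\|^2 .
\end{equation}
In particular $\int V\,d\nu\le V(x,T)$. Multiplying the last inequality in (\ref{mass}) by $\tau$ and integrating gives $\frac{n-1}n\int_s^T\tau\|V\|^2dt\le1-m(s)$. Since $2+\frac1{n-1}\le3$, this proves (i).

For (ii), the identity $\int|\n f|^4d\nu=\int\dv(|\n f|^2\n f)\,d\nu$ gives $\||\n f|^2\|\le(2+\sqrt n)\|\n^2f\|$. Hence
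$$
\|P\|^2\le C\left(\|\cS+\n^2f\|^2+\|\cS\|^2+\|V\|^2\right).
$$
Let $Y=\int(q+S+\Lambda V)\,d\nu$, with $\Lambda>0$. We have $|D|\le e(1+|\n f|^2)$, $e\le e^2$ and $|q+S|\le CP$. So (\ref{eq}), (\ref{ddt}) and (\ref{mass}) imply
\begin{align*}
\frac{dY}{d\tau}\le{}&-2\|\cS+\n^2f\|^2-2\|\cS\|^2-\Big(\frac\Lambda2-1\Big)\|V\|^2\\
&+C\|P\|(\|V\|+\|e\|)+2\|e\|^2 .
\end{align*}
For $\Lambda=\Lambda(n)$ large, the right side is at most $-c\|P\|^2+C\|e\|^2$. Multiply by $\eta^2$, integrate by parts in time, and use $|Y|\le C\|P\|$. This gives (ii).

For (iii), solve $(\Box+V)h=0$ forward from time $s$, with arbitrary smooth data $0\le h(\cdot,s)\le1$. Then $0\le h\le1$, and by (\ref{ew}),
$$
\frac d{d\tau}\int hv\,d\mu=\int hLw\,d\nu\le\int(E+\tau|D|)\,d\nu .
$$
Integrate, using Lemma \ref{pole}(ii) and part (i), and take the supremum over the data.

For (iv), integration by parts gives
$$
\int|\n h|^4d\nu=-\int h\dv(u|\n h|^2\n h)\,d\mu\le C\int\big(|\n^2h||\n h|^2+|\n f||\n h|^3\big)\,d\nu,
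$$
so $\int|\n h|^4d\nu\le C(\|\n^2h\|^2+\|P\|^2)$. By Bochner's formula, (\ref{ddt}) and another integration by parts,
\begin{align*}
\frac d{dt}\int|\n h|^2d\nu=\int\Big[&-2|\n^2h|^2-2\,\Box h\,(\Delta h-\la\n f,\n h\ra)\\
&+V|\n h|^2+2(\cS-\Ric)(\n h,\n h)\Big]d\nu .
\end{align*}
Since $|\Box h|\le1+V$, Young's inequality bounds the right side by $-c\int|\n h|^4d\nu+C(1+\|P\|^2+\|e\|^2)$. Multiply by $\eta^2$, integrate by parts in time, and use $(\int|\n h|^2d\nu)^2\le\int|\n h|^4d\nu$ together with (ii).
\end{proof}

We return to a Ricci flow on $M$. Solutions of (\ref{V}) obey an interior bound of Keller-Osserman type \cite{K,O}. Let $\phi\ge0$ have compact support in $M\times[0,T]$, and let $U\ge0$ solve (\ref{V}) near this support. Then for a constant $\Lambda\ge0$,
\begin{equation}\label{KO}
\Box\phi+\frac{2|\n\phi|^2}\phi\le\Lambda\ \text{ on }\{\phi>0,\ t>0\}\quad\Longrightarrow\quad\phi U\le n\Lambda .
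\end{equation}
Indeed, at a positive maximum of $\phi U$ we have $0\le\Box(\phi U)\le U(\Lambda-\phi U/n)$. Define $V$ as the pointwise supremum of all smooth nonnegative solutions of (\ref{V}). Taking for $\phi$ the square of a smooth cutoff, we see that $V$ is locally bounded, and that $V=0$ if $M$ is closed.

Suppose that $M$ is not closed. Exhaust it by smooth domains $x\in\Omega_1\Subset\Omega_2\Subset\cdots$. Let $N_j$ be the double of $\overline\Omega_{j+4}$, with a smooth family of metrics $g_j(t)$ equal to $g(t)$ on $\Omega_{j+3}$. Fix $\zeta_j\in C_c^\infty(\Omega_{j+2})$ with $0\le\zeta_j\le1$ and $\zeta_j=1$ on $\Omega_{j+1}$. Choose $c_j\ge1$ so large that $e_j=c_j\mathbf 1_{N_j\setminus\Omega_{j+1}}$ satisfies (\ref{defect}) for $g_j$, and also $|\n\zeta_j|^2+|\Delta\zeta_j|\le e_j$. Once a potential $V_j$ on $N_j$ is chosen, the associated objects are denoted by $K_j,u_j,f_j,\nu_j,\|\cdot\|_j$, and so on. If $M$ is closed, we take $N_j=\Omega_j=M$, $g_j=g$, $\zeta_j=1$ and $V_j=e_j=0$.

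\begin{lemma}\label{approx}
The function $V$ is a smooth solution of (\ref{V}), and
\begin{equation}\label{scal}
R\ge-\frac V2-\frac n{2t}.
\end{equation}
There are smooth $V_j\ge0$ on $N_j\times[0,T]$, with $\Box V_j\ge-V_j^2/n$, such that:

(i) $V_j\to V$ in $C^\infty_{loc}(M\times[0,T])$, and $\int_0^T\|e_j\|_j^2\,dt\to0$.

(ii) $K_j\to K$ pointwise, and $K_j\le K+1$ for $z,y\in\Omega_j$.

(iii) $u_j\to u$ in $C^\infty_{loc}(M\times(0,T))$, $m_j\to m$ pointwise, and $u_j\le2u$ on $\Omega_{j+2}\times[0,T-T/j]$.
\end{lemma}

\begin{proof}
For closed $M$ only (\ref{scal}) has content, and it is the usual consequence of the maximum principle. Otherwise fix $j$, and a smooth $\psi\ge0$ on $N_j$ which vanishes near $\overline\Omega_j$ and equals $1$ outside $\Omega_{j+1}$. Let $k=k_j$ exceed the supremum of $V+2|R|$ on $\overline\Omega_{j+2}\times[0,T]$. Choose a smooth $\sigma\ge0$ which vanishes on $\Omega_j$ and satisfies $\sigma\ge\Box(k\psi)+(k\psi)^2/n$. Solve
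$$
\Box V_j=-V_j^2/n+\sigma,\qquad V_j(\cdot,0)=k\psi .
$$
The solution lies between $k\psi$ and a large constant, so it exists on $[0,T]$. In particular $V_j\ge k$ outside $\Omega_{j+1}$.

By comparison on $\Omega_{j+2}$, the function $V_j$ dominates there every nonnegative solution of (\ref{V}), and hence $V$. Next, $V_j+n/t$ is a supersolution of $\Box U=-U^2/n$, while $\Box(-2R)=-4|\Ric|^2\le-(2R)^2/n$. So $-2R\le V_j+n/t$ on $\Omega_{j+2}$. On $\Omega_j$ the function $V_j$ solves (\ref{V}). By (\ref{KO}) and parabolic estimates, every subsequence subconverges locally smoothly to a solution of (\ref{V}) which is at least $V$, and therefore equals $V$. This proves the first assertion and the convergence $V_j\to V$. We remain free to enlarge each $k_j$.

Fix a pole $(z,t)$ with $z\in\Omega_j$, and let $\kappa=K_j(z,t;\cdot,\cdot)$. By the first formula in (\ref{mass}),
\begin{equation}\label{out}
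\int_0^t\!\int_{N_j\setminus\Omega_{j+1}}\kappa\,d\mu\,ds\le\frac1k .
\end{equation}
Away from $z$, the function $\kappa$ extends by zero to $s\ge t$. It is a subsolution for the operator $\Box^*$ of $g_j$, whose coefficients do not depend on $k$. So the mean value inequality gives $\kappa\le C_j/k$ outside $\Omega_{j+2}$, with $C_j$ independent of $k$ and of the pole.

On $\Omega_{j+2}$, write $\kappa$ as the Dirichlet kernel for the potential $V_j$, plus a solution with zero terminal data and boundary values at most $C_j/k$. The first term is at most $K$, since $V_j\ge V$. The second is at most $C_j/k$ by the maximum principle, after increasing $C_j$. Thus
\begin{equation}\label{up}
K_j(z,t;y,s)\le\mathbf 1_{\Omega_{j+2}}(y)\,K(z,t;y,s)+C_j/k .
\end{equation}
Choose $k_j$ so that $c_j^2/k_j$, $C_j/k_j$ and $C_j\max_t\Vol(N_j,g_j(t))/k_j$ are at most $1/j$, and so that $C_j/k_j\le u$ on $\overline\Omega_{j+2}\times[0,T-T/j]$. Then (\ref{out}) completes (i).

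For $i\le j$, the kernel $K_j$ is at least $\exp(-T\sup_{\Omega_i\times[0,T]}|V_j-V|)$ times the Dirichlet kernel of $\Box+V$ on $\Omega_i$. Hence $\liminf K_j\ge K$. Together with (\ref{up}), interior estimates and Fatou's lemma, this gives (ii) and (iii).
\end{proof}

\section{Synthesis}

We now prove Theorem \ref{main}. We say that a function belongs to $\mathcal L^p$ if it belongs to $L^p(M\times I,d\nu\,dt)$ for every compact interval $I\subset(0,T)$. Boundedness in $\mathcal L^p$ is understood in the same way.

\smallskip
\noindent\emph{Step 1: passing to the limit.}
Apply Lemma \ref{closed} on $N_j$ and let $j\to\infty$. Lemma \ref{approx} and Fatou's lemma give
\begin{gather}
\int_s^T\!\!\int_ME\,d\nu\,dt\le3(1-m(s))\le3(T-s)V(x,T),\label{Ebound}\\
\int\eta^2\|P\|^2dt\le C(n)\int\eta'^2dt .\label{Pbound}
\end{gather}
In particular $P,q\in\mathcal L^2$. Fix $s>0$. In Lemma \ref{closed}(ii), take $\eta=(\tau-\ep)_+$ for $t\ge s$, cut off linearly on $[s/2,s]$, and let $\ep\to0$. We find that $\int_s^T\tau^2\|P_j\|_j^2\,dt$ is bounded in $j$. So the last term in Lemma \ref{closed}(iii) tends to zero by the Cauchy-Schwarz inequality, and
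\begin{equation}\label{plus}
\int_Mv_+\,d\mu_s\le3(1-m(s)).
\end{equation}

\smallskip
\noindent\emph{Step 2: cutoff functions.}
Let $\chi_j=\zeta_j\xi_j$, where $\xi_j=u_j/u=e^{f-f_j}$. These functions have compact support in space and converge locally smoothly to $1$. On each compact time interval, $\xi_j\le2$ on $\Omega_{j+2}$ for large $j$. By (\ref{ef}),
$$
\n\xi_j=\xi_j(\n f-\n f_j),\qquad\Box\xi_j=\xi_j\left(q_j-q-|\n f-\n f_j|^2\right).
$$
Therefore $|\Box\chi_j|+|\n\chi_j|^2\le C\xi_j(P+P_j+e_j)$. Since $\xi_j^2u\le\min(4u,2u_j)$, we obtain
$$
\left(|\Box\chi_j|^2+|\n\chi_j|^4\right)u\le CP^2u+C(P_j^2+e_j^2)u_j\quad\text{on }\Omega_{j+2}.
$$
By (\ref{Pbound}) and Lemma \ref{closed}(ii),
\begin{equation}\label{cut}
\Box\chi_j\text{ is bounded in }\mathcal L^2,\qquad\n\chi_j\text{ is bounded in }\mathcal L^4 .
\end{equation}
We will use that a sequence which is bounded in $\mathcal L^2$ and tends to zero locally uniformly tends to zero weakly.

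\smallskip
\noindent\emph{Step 3: bounds for $f$.}
By (\ref{scal}), each Dirichlet kernel $K_\Omega$ of $\Box+V$ satisfies
$$
\frac d{dt}\int K_\Omega(z,t;y,s)\,d\mu_t(z)\le-\int(R+V)K_\Omega\,d\mu_t\le\frac n{2t}\int K_\Omega\,d\mu_t .
$$
Hence $\int K(z,t;y,s)\,d\mu_t(z)\le(T/s)^{n/2}$. As a function of $(z,t)$, $K$ is a subsolution of the heat equation. Apply the mean value inequality on a parabolic cylinder with top center $(x,T)$ and radius $c\sqrt{T-s}$, inside a fixed coordinate ball. This gives $u(y,s)\le C(T-s)^{-n/2}(T/s)^{n/2}$, with $C$ independent of $(y,s)$. In other words,
\begin{equation}\label{flow}
f\ge-C-\frac n2\log\frac Tt\quad\text{on }M\times(0,T).
\end{equation}
On the other hand $f\le w_++\tau|q|+n$. By (\ref{plus}) we conclude that $f,w\in\mathcal L^1$.

\smallskip
\noindent\emph{Step 4: the limit at the pole.}
For $\eta\in C_c^\infty(0,T)$, (\ref{cut}) gives
$$
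\iint\eta\chi_j(\Delta f-|\n f|^2)\,d\nu\,dt=-\iint\eta\la\n\chi_j,\n f\ra\,d\nu\,dt\longrightarrow0 .
$$
So $\int(\Delta f-|\n f|^2)\,d\nu=0$ for almost every $t$. Consequently, for almost every $t$,
$$
\int_Mv\,d\mu=\int_MW\,d\nu,\qquad W:=\tau(|\n f|^2+R+V)+f-n .
$$
By (\ref{scal}) and (\ref{flow}), $W\ge-C$ for $t\ge T/2$. Apply Lemma \ref{pole}(i) and Fatou's lemma to $(W+C)u$. Since $m\le1$, we get
$$
\liminf_{\tau\to0}\int_MW\,d\nu\ge\int_{\R^n}\Big(\frac{|\xi|^2}2-n\Big)\frac{e^{-|\xi|^2/4}}{(4\pi)^{n/2}}\,d\xi=0 .
$$
By (\ref{Ebound}) and (\ref{plus}), $\int v_+\,d\mu\to0$. Hence $\int|v|\,d\mu\to0$ as $\tau\to0$ along a set of times of full measure. By Fatou's lemma $\int|v|\,d\mu$ is lower semicontinuous in time, so the limit holds without restriction. This proves (i).

\smallskip
\noindent\emph{Step 5: the representation formula.}
Let $\phi\in C_c^\infty(M\times(0,T))$ satisfy $0\le\phi\le\min(1,1/T)$, and put
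$$
h(z,t)=\int_0^t\!\int_MK(z,t;y,s)\phi(y,s)\,d\mu_s(y)\,ds .
$$
Then $(\Box+V)h=\phi$, $0\le h\le1$, and $h=0$ for small $t$. Define $h_j$ on $N_j$ in the same way. By Lemma \ref{approx}(ii) and interior estimates, $h_j\to h$ locally smoothly. So Lemma \ref{closed}(iv) shows that $\n h\in\mathcal L^4$.

Let $p$ be smooth, with $p\in\mathcal L^2$ and $Lp\in\mathcal L^1$, and let $\eta\in C_c^\infty(0,T)$. Testing $(\Box^*+V)(pu)=(Lp)u$ against the compactly supported function $\eta\chi_jh$ gives
\begin{align*}
\iint\eta\chi_jh\,Lp\,d\nu\,dt={}&\iint\chi_j(h\,\p_t\eta+\eta\phi)\,p\,d\nu\,dt\\
&+\iint\eta\left(h\Box\chi_j-2\la\n\chi_j,\n h\ra\right)p\,d\nu\,dt .
\end{align*}
The last bracket is bounded in $\mathcal L^2$ by (\ref{cut}), and tends to zero locally uniformly. Letting $j\to\infty$, we obtain
\begin{equation}\label{green}
\iint\eta h\,Lp\,d\nu\,dt=\iint(h\,\p_t\eta+\eta\phi)\,p\,d\nu\,dt .
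\end{equation}
We apply this to $p=\tau q+\beta_i(f)-n$, where $\beta_i(f)=i\tanh(f/i)$. Here
$$
Lp=q+\tau Lq+\beta_i'(f)Lf-\beta_i''(f)|\n f|^2 .
$$
By (\ref{V}), (\ref{ef}) and (\ref{eq}), $|Lp|\le C(1+P^2)$ on compact time intervals, uniformly in $i$. Also $|\beta_i(f)|\le|f|\in\mathcal L^1$. By dominated convergence, (\ref{green}) holds for $p=w$, for which $Lw=E-2\tau|A|^2$.

Now choose $0\le\eta\le1$ equal to $1$ from a time before the support of $\phi$ until $T-2\ep$, and equal to $0$ after $T-\ep$, with $|\p_t\eta|\le2/\ep$ in between. By part (i), the term containing $\p_t\eta$ tends to zero with $\ep$. By (\ref{Ebound}) and monotone convergence, $\tau h|A|^2$ is integrable for $d\nu\,dt$, and
$$
\iint\phi v\,d\mu\,dt=\iint h\,(E-2\tau|A|^2)\,d\nu\,dt .
$$
Let $G^+$ and $G^-$ be the integrals as in (\ref{rep}) of the smooth nonnegative sources $Eu$ and $2\tau|A|^2u$. By Tonelli's theorem, we have shown that $G^\pm$ are locally integrable, and that $v=G^+-G^-$ almost everywhere.

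Multiply the sources by an increasing sequence of cutoffs which exhaust $M\times(0,T)$. This exhibits $G^\pm$ as increasing limits of smooth functions. On any compact region, the differences of these functions are eventually nonnegative solutions for $\Box^*+V$, and they tend to zero in $L^1$. By the mean value inequality the convergence is locally uniform. So $G^\pm$ are finite and continuous, and (\ref{rep}) holds at every point. This proves (ii). Part (iii) follows from (ii), (\ref{Ebound}) and $\int K\,d\mu_s(y)\le1$. \qed

\begin{remark}
Huang and Peng \cite[Lemma 3.2]{HP2} use quotients $u_j/u$ of Dirichlet solutions as cutoffs, with an $L^2$ bound on their gradients. The potential is what provides the second order bound (\ref{cut}), and with it the equality in (\ref{rep}).
\end{remark}

\section{Estimating the potential via the distance function}

We use \cite[Lemma 8.3]{P}. If $\Ric\le(n-1)\kappa$ on $B_t(x_0,r_0)$, then
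\begin{equation}\label{dist}
\Box d_t(x_0,\cdot)\ge-(n-1)\left(\tfrac23\kappa r_0+r_0^{-1}\right)\quad\text{outside }B_t(x_0,r_0).
\end{equation}
This is meant in the barrier sense: the inequality holds at each point for a smooth function touching $d_t$ from above, whose gradient there has length one. If the Ricci bound also holds on $B_t(x_1,r_0)$, then
\begin{equation}\label{dist2}
\tfrac d{dt}d_t(x_0,x_1)\ge-2(n-1)\left(\tfrac23\kappa r_0+r_0^{-1}\right).
\end{equation}
Both statements come from the second variation along one minimizing geodesic, so they hold within any relatively compact ball about $x_0$. In the maximum principle arguments below, including (\ref{KO}), the distance is to be replaced by its barrier at the extremal point.

Suppose that $B_t(x_0,r)\Subset M$ for all $t$. As $t\to t_0$, the metrics converge uniformly on the closure of $B_{t_0}(x_0,r)$. It follows that $\min(d_t(x_0,\cdot),r)$ is continuous in space-time, and that $\{d_t(x_0,\cdot)\le r'\}$ is compact in $M\times[0,T]$ for every $r'<r$.

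\begin{proof}[Proof of Theorem \ref{complete}]
(i) We localize as in Chen \cite{C}. Put
$$
\rho=d_t(x_0,\cdot)+b\sqrt t,\qquad b=2(n-1)(a+1).
$$
Then $(b+1)\sqrt T\le r/8$. By (\ref{dist}) with $r_0=\sqrt t$, we have $\Box\rho\ge0$ where $r/4\le\rho<r$ and $t>0$. Let $\phi=\varphi(\rho/r)^2$, where $\varphi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Using (\ref{KO}), we get
\begin{equation}\label{phi}
|\n\sqrt\phi|^2\le Cr^{-2},\qquad\Box\phi\le Cr^{-2},\qquad\phi V\le Cr^{-2},
\end{equation}
with $C=C(n)$. For $\lambda>0$, the function
$$
Cr^{-2}e^{\lambda^2t}\,\frac{\cosh\left(\lambda(\rho-r/4)_+\right)}{\cosh(\lambda r/4)}
$$
is a supersolution of the heat equation on $\{\rho\le r/2\}$, in the barrier sense. It dominates $V$ where $t=0$ or $\rho=r/2$, hence on the whole set. On $B_t(x_0,r/8)$ we have $\rho\le r/4$, so $V\le2Cr^{-2}e^{\lambda^2t-\lambda r/4}$ there. Take $\lambda=r/(8t)$.

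(ii) For a complete flow the set $\{d_t(x_0,\cdot)\le\sqrt T\}$ is compact, so the hypothesis of (i) holds for some $a$ and all large $r$. Letting $r\to\infty$ gives $V=0$ (compare \cite[Proposition 2.2]{HP1}). The $L^1$ limit and (\ref{repH}) now follow from Theorem \ref{main}.

Part (iii) of that theorem, applied at every pole, recovers the conservation law $\int K\,d\mu_s(y)=1$ of \cite{KP}. Integrating (\ref{repH}) in $y$, we see that $\int v_H\,d\mu_s$ equals the right side of (\ref{entropy}). This is finite for $s$ near $T$ by the $L^1$ limit, and then for all $s>0$ by (\ref{Pbound}). At time $s$, take compactly supported Lipschitz cutoffs $\zeta\uparrow1$ with $\sup|\n\zeta|\to0$. With $W$ as in Step 4,
$$
\int\zeta^2v_H\,d\mu=\int\zeta^2W\,d\nu-4\tau\int\zeta\la\n\zeta,\n f\ra\,d\nu .
$$
Since $W\ge\tau|\n f|^2-C$, this shows first that $\|\n f\|<\infty$, and then that $\int v_H\,d\mu=\int W\,d\nu$. This proves (\ref{entropy}).

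Suppose finally that $v_H(y,s)=0$. By (\ref{repH}), $A$ and $v_H$ vanish on $M\times(s,T)$. Tracing $A=0$, we find there
$$
f=\tau(R+|\n f|^2),\qquad f_\tau=-|\n f|^2 .
$$
By Lemma \ref{pole}(i), $f(\cdot,t)$ has a critical point $y_0$ for some $t$ close to $T$. The equation $\p_\tau df=-2\n^2f(\n f,\cdot)$ shows that $y_0$ is critical for all $t\in(s,T)$. So $f(y_0,t)=\tau R(y_0,t)$ is constant in time, and letting $\tau\to0$ shows that it is zero. A complete gradient shrinking soliton whose scalar curvature vanishes somewhere is Euclidean \cite[Theorem 3]{PRS}. Hence the flow is the static Euclidean one on $[s,T]$.
\end{proof}

\section{Local pseudo-locality}

We follow the outline of \cite[Section 10]{P}, with (\ref{rep}) in place of (\ref{lyh}). We need a simple comparison. Let $\phi\ge0$ be continuous with compact support in $M\times[s,T]$, and let $\Lambda\ge0$. Suppose that $(\Box+V)\phi\le\Lambda$ in the barrier sense where $\phi>0$. The maximum principle on a domain containing the support gives
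\begin{equation}\label{comp}
\int_MK(z,t;y,s)\phi(y,s)\,d\mu_s(y)\ge\phi(z,t)-\Lambda(t-s).
\end{equation}

The next lemma replaces the compactness argument of \cite{P}.

\begin{lemma}\label{gap}
Let $0<\theta<T$. Suppose that for $T-\theta\le t\le T$ the ball $B=B_t(x,\frac12)$ is relatively compact, with $|\Rm|\le4$ and $V\le1$ on it. If $|\Rm|(x,T)=1$, then
$$
\int_{T-\theta}^T\int_B2\tau|A|^2\,d\nu\,dt\ge\beta(n,\theta)>0 .
$$
\end{lemma}

\begin{proof}
Constants depend on $n$ and $\theta$, and $\tau$ is small in terms of them. Shi's local estimates \cite{S} give $|\n\Rm|\le C$ on $B_t(x,\frac14)$. Let $\zeta$ be a smooth nonincreasing function of $d_t(x,\cdot)$, equal to $1$ up to $\frac18$ and to $0$ beyond $\frac15$. By (\ref{dist}) and $\Box|\Rm|^2\le C|\Rm|^3$, we have $(\Box+V)(\zeta^2|\Rm|^2)\le C$. So (\ref{comp}) gives
$$
\int\zeta^2|\Rm|^2d\nu\ge1-C\tau\ge\tfrac12 .
$$
Let $X_{ijk}=R_{ijkl}\n_lf$ and $J=\int\zeta^2|X|^2d\nu$. Integrate by parts using $u\n f=-\n u$, and substitute $\n^2f=\frac g{2\tau}+A-\Ric$. This gives
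$$
J=\int\n_p\left(\zeta^2R_{ijkp}R_{ijkl}\n_lf\right)d\nu\ge\frac1{4\tau}-C\int_B(1+|\n f|+|A|)\,d\nu .
$$
On the other hand, the Ricci identity gives
$$
\pm X_{ijk}=\n_i(A_{jk}-R_{jk})-\n_j(A_{ik}-R_{ik}),
$$
with the sign fixed by the curvature convention. Insert this for one factor $X$ in $J$, and move the derivative off $A$ by integration by parts. We get
$$
J\le C\int_B\big(|\n f|+|A|(1+P)\big)\,d\nu .
$$
The two bounds together yield
$$
\frac1{4\tau}\le C\big(1+\|P\|^{1/2}\big)+C(1+\|P\|)\,\|\mathbf 1_BA\| .
$$
By (\ref{Pbound}), $\int_\sigma^{2\sigma}\|P\|^2d\tau\le C/\sigma$ for small $\sigma$. Integrating over $\sigma\le\tau\le2\sigma$, we obtain
$$
\frac{\log2}4\le C\sqrt\sigma+\frac C{\sqrt\sigma}\Big(\int_\sigma^{2\sigma}\|\mathbf 1_BA\|^2d\tau\Big)^{1/2}.
$$
It remains to fix $\sigma=\sigma(n,\theta)$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
We may assume that $r=1$ and $\alpha\le1$. Below, $C$ depends only on $n$, and $\ep$ is small in terms of $n$ and $\alpha$. Suppose that the conclusion fails. Decrease $T$ to the first time at which $t|\Rm|=\alpha$ at some point with $d_t(x_0,\cdot)\le\frac18$. Then the hypothesis of Theorem \ref{complete}(i) holds with $a=1$. Let $\phi$ be the cutoff in (\ref{phi}). It equals $1$ where $d_t(x_0,\cdot)\le\frac14$.

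We first pick a point $(\bar x,\bar t)$ with $Q:=|\Rm|(\bar x,\bar t)\ge\alpha/\bar t$, such that
\begin{equation}\label{pick}
|\Rm|\le4Q\quad\text{on }\left\{\bar t/2\le t\le\bar t,\ \ d_t(x_0,\cdot)\le d_{\bar t}(x_0,\bar x)+Q^{-1/2}\right\}.
\end{equation}
Start from the point just found. Whenever (\ref{pick}) fails, pass to a point which violates it. The new point again satisfies $t|\Rm|\ge\alpha$, and $Q$ has at least quadrupled. So all the sets in (\ref{pick}) lie in the compact region where $d_t(x_0,\cdot)\le\frac18+2\sqrt{\ep/\alpha}\le\frac14$, and the process stops.

As long as $t\ge\bar t/2$ and $d_t(x_0,\bar x)\le d_{\bar t}(x_0,\bar x)+\frac12Q^{-1/2}$, (\ref{pick}) and (\ref{dist2}) give $\frac d{dt}d_t(x_0,\bar x)\ge-C\sqrt Q$. Hence there is $\theta=\theta(n,\alpha)\in(0,\alpha/2]$ such that
$$
\mathcal P=\left\{\bar t-\theta/Q\le t\le\bar t,\ \ d_t(\bar x,\cdot)<\tfrac12Q^{-1/2}\right\}
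$$
is contained in the set (\ref{pick}).

Now restrict the flow to $[0,\bar t]$, and define $V,K,u,v$ for this interval and the pole $(\bar x,\bar t)$. On $\mathcal P$ we have $\phi=1$, so $V\le C\le Q$ by (\ref{phi}). Parabolic rescaling by $Q$ divides $V$ by $Q$ and preserves the integral in Lemma \ref{gap}. Therefore
$$
\iint_{\mathcal P}2\tau|A|^2\,d\nu\,dt\ge\beta=\beta(n,\alpha)>0 .
$$
For $0<s<\bar t/2$, let $h$ be the left side of (\ref{comp}). Then $0\le h\le1$, and by (\ref{phi}), $h\ge1-C\ep\ge\frac12$ on $\mathcal P$. Integrate (\ref{rep}) against $\phi(\cdot,s)$ and use Theorem \ref{main}(iii). We get
\begin{equation}\label{upper}
\int\phi v\,d\mu_s\le C\ep-\frac\beta2,\qquad\int\phi u\,d\mu_s=h(\bar x,\bar t)\ge1-C\ep .
\end{equation}
Since $\phi$ has compact support, both bounds persist at $s=0$.

At $t=0$ we have $\tau=\bar t\le\ep$. Put $\psi=\sqrt{\phi u}$, a Lipschitz function with compact support in $B_0(x_0,1)$ and $\int\psi^2d\mu\le1$. Integration by parts gives
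\begin{align*}
\int\phi v\,d\mu_0={}&\int\Big[4\tau|\n\psi|^2-\psi^2\log\psi^2-\Big(n+\frac n2\log(4\pi\tau)\Big)\psi^2\Big]d\mu_0\\
&+\int\Big[\tau(R+V)\phi-4\tau|\n\sqrt\phi|^2+\phi\log\phi\Big]d\nu .
\end{align*}
The second integral is at least $-C\ep$. This follows from $R\ge-1$, $V\ge0$, (\ref{phi}), the inequality $\phi\log\phi\ge\phi-1$, and (\ref{upper}).

For the first integral, let $\psi^*$ be the Euclidean symmetric rearrangement of $\psi$. The isoperimetric hypothesis and the coarea formula give the P\'olya-Szeg\H o inequality $\int|\n\psi|^2\ge(1-\delta)^{2/n}\int|\n\psi^*|^2$. Gross's logarithmic Sobolev inequality \cite{G} says that on $\R^n$ the first integral is nonnegative, for every $\tau>0$ and every function of unit $L^2$ norm. Apply it to the normalization of $\psi^*$, at the scale $(1-\delta)^{2/n}\tau$. With $m_0=\int\psi^2d\mu_0\le1$, we find that the first integral is at least
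$$
m_0\log(1-\delta)-m_0\log m_0\ge\log(1-\delta).
$$
Comparing with (\ref{upper}), we obtain $\beta/2\le C\ep-\log(1-\delta)$. This is false once $\ep$ and $\delta$ are small in terms of $n$ and $\alpha$.
\end{proof}

\end{document}
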